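\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\quasi}{quasi}

\title[DISPERSION POLYNOMIALS REDUCIBLE FOR ALL POTENTIALS]{A SHORT PROOF OF THE CLASSIFICATION OF DISPERSION POLYNOMIALS REDUCIBLE FOR ALL POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li recently determined which periodic graph operators have a reducible dispersion polynomial for every potential, and showed that all the others have an irreducible one for generic potentials. We give a short, self-contained algebraic proof of this theorem.

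We eliminate the potential at one vertex between two fibers of the Floquet matrix. This produces a polynomial in two spectral variables whose leading coefficient in each variable is irreducible. Such a polynomial can factor only if the spectra of the two fibers differ by a translation, and the classification can then be read off from principal minors.
\end{abstract}
\maketitle

\section{Introduction}

Irreducibility of the Bloch variety enters many spectral questions about periodic operators; see the survey \cite{Kuc16}. For discrete Schr\"odinger operators on $\ZZ^d$ it was studied by Liu \cite{Liu22}, and for wider classes of operators in \cite{FLM22,FLG25}. Faust and Liu \cite{FL26} determined when the Bloch variety of a periodic graph is irreducible for generic edge weights and potentials.

The problem is finer when the edge weights are fixed and only the potential varies. In that setting Faust and Kachkovskiy \cite{FK25} proved that connected periodic graphs generically have no flat bands. On the other hand, examples in \cite{FL26} show that the dispersion polynomial may factor for all potentials. Li \cite{Li26} found all such examples. The purpose of this paper is to give a simpler proof of Li's theorem.

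Let $\Gamma$ be a $\ZZ^d$-periodic graph without self-loops, with fixed nonzero complex edge weights and fundamental domain $\{u_1,\ldots,u_N\}$. A periodic potential is a vector $V=(v_1,\ldots,v_N)\in\CC^N$. Let $L(z,V)$ be the Floquet matrix, whose definition is recalled in Section~\ref{bas}. The dispersion polynomial and the Bloch variety are
\begin{gather*}
D(z,V,\lambda)=\det(\lambda I-L(z,V)),\\
\mathcal B_V=\{(z,\lambda)\in(\CC^*)^d\times\CC\,|\,D(z,V,\lambda)=0\}.
\end{gather*}
For a fixed $V$, reducibility of $D$ refers to the ring $\CC[z_1^{\pm1},\ldots,z_d^{\pm1}][\lambda]$. Put
\[
C_{ij}=\{a\in\ZZ^d\,|\,(u_i,u_j+a)\text{ is an edge of }\Gamma\}.
\]
The quotient graph has vertices $u_1,\ldots,u_N$, and two distinct vertices $u_i,u_j$ are adjacent in it when $C_{ij}\neq\varnothing$. As in \cite{Li26}, we assume throughout that $N\geq2$ and that the quotient graph is connected.

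\begin{thm}[Li {\cite[Theorem 1.1]{Li26}}]\label{main}
Consider the following conditions.
\begin{enumerate}
\item[$\mathrm{I}$.] Neither the set $C_{ii}$ nor, for each $a$ in this set, the weight of the edge $(u_i,u_i+a)$ depends on $i$.
\item[$\mathrm{II}$.] If $i\neq j$, then $C_{ij}$ is empty or consists of one element $\alpha_{ij}$.
\item[$\mathrm{III}$.] Given $\mathrm{II}$, each cycle $u_{i_1}\to\cdots\to u_{i_m}\to u_{i_1}$ of the quotient graph satisfies
$\alpha_{i_1i_2}+\cdots+\alpha_{i_{m-1}i_m}+\alpha_{i_mi_1}=0$.
\end{enumerate}
If all three hold, then $D(z,V,\lambda)$ is reducible for every $V\in\CC^N$. Otherwise it is irreducible for generic $V\in\CC^N$. In particular, these conditions characterize reducibility for every potential.
\end{thm}

\begin{cor}[Li {\cite[Corollary 1.2]{Li26}}]\label{Bloch}
For generic $V\in\CC^N$, the variety $\mathcal B_V$ is reducible if $\mathrm{I}$, $\mathrm{II}$ and $\mathrm{III}$ hold, and irreducible otherwise.
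\end{cor}

The difficult part is the necessity of the three conditions. The proof in \cite{Li26} shows that the monodromy group of the eigenvalues is $S_N$, and continues factors analytically to deduce that $D$ splits into linear factors. It then passes the splitting to principal submatrices by a large-potential limit, and solves the case $N=2$ separately. It also relies on three results of \cite{FL26}: a dichotomy, a bound on the supports of factors, and an irreducibility theorem for minimally connected graphs. We use none of these steps. Our tools are Gauss's lemma, elementary Galois theory and the Nullstellensatz.

Here is the idea. Write $D=P(z,\lambda)-v_NQ(z,\lambda)$, fix a point $z^0$, and let $t$ be an eigenvalue of $L(z^0,V)$. Then $v_N=P(z^0,t)/Q(z^0,t)$, so $t$ can replace $v_N$ as a parameter, and $D$ becomes, up to a factor,
\[
P(z,\lambda)Q(z^0,t)-Q(z,\lambda)P(z^0,t).
\]
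If $D$ is not generically irreducible, this polynomial factors. Its leading coefficients in $\lambda$ and in $t$ are $Q(z^0,t)$ and $-Q(z,\lambda)$, and both are irreducible when $u_N$ is not a cut vertex of the quotient graph. A count of degrees then forces a factor $\lambda-t-\beta$. Hence the spectrum of $L(z,V)$ is a translate of that of $L(z^0,V)$, which yields all three conditions.

Several ingredients are known, although we prove them all. The sufficiency argument, the choice of a vertex that is not a cut vertex, and the use of a shortest cycle come from \cite{Li26}. Lemma~\ref{frob} is essentially \cite[Lemma 5.1]{Li26} and goes back to Frobenius; see \cite{Sch77}. Lemma~\ref{noether} is a case of the Bertini--Noether theorem \cite[Proposition 9.4.3]{FJ08}. Testing absolute irreducibility by means of a simple rational point is a standard device in proofs of Bertini's theorem; see \cite{Jou83,Kol26}. Lemma~\ref{sep} was suggested by the Bertini--Krull theorem on reducible pencils \cite{Sch00}, and belongs to the study of polynomials with separated variables \cite{FM69,Pak11}. Our contribution is this lemma and its use in Theorem~\ref{reduction}.

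Section~\ref{bas} fixes notation, Section~\ref{sim} proves sufficiency, and Section~\ref{pre} contains three lemmas. In Section~\ref{red} we reduce necessity to the case where the fibers are isospectral up to translation. Section~\ref{iso} settles that case.

\section{Basics}\label{bas}

\subsection{Periodic graphs and the Floquet matrix}
The graph $\Gamma$ is undirected and locally finite, and $\ZZ^d$ acts on it freely with $N$ vertex orbits, represented by $u_1,\ldots,u_N$. The edge weights $E((u,v))=E((v,u))\in\CC^*$ and the potential, given by $V(u_i)=v_i$, are invariant under this action. The Floquet transform decomposes the operator
\[
(\mathcal L_Vf)(u)=V(u)f(u)+\sum_{v\sim u}E((u,v))f(v)
\]
into the matrices $L(z,V)=\diag(V)+A(z)$, where $A(z)$ has entries
\[
l_{ij}(z)=\sum_{a\in C_{ij}}E((u_i,u_j+a))\,z^a,\qquad z^a=z_1^{a_1}\cdots z_d^{a_d}.
\]
Since $C_{ji}=-C_{ij}$, two distinct vertices $u_i,u_j$ are adjacent in the quotient graph exactly when $l_{ij}l_{ji}\neq0$. Since there are no self-loops, $l_{ii}$ has no constant term. Condition I says that the $l_{ii}$ are all equal. Condition II says that each nonzero $l_{ij}$ with $i\neq j$ is a monomial.

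\subsection{Notation and conventions}
\begin{enumerate}
\item A property holds for \emph{generic} $V$ if it holds outside the zero set of some nonzero polynomial on $\CC^N$.
\item We set $\phi(z)=\frac1N\tr A(z)$.
\item Unless a point of $\CC^N$ is specified, $v_1,\ldots,v_N$ are indeterminates. We let $\Omega$ be an algebraic closure of $\CC(V)=\CC(v_1,\ldots,v_N)$.
\item For a field $K$, we write $K[z^\pm]=K[z_1^{\pm1},\ldots,z_d^{\pm1}]$. As $D$ is monic in $\lambda$, its irreducible factors in $K[z^\pm][\lambda]$ have positive degree in $\lambda$ and can be taken monic.
\item Under condition II, $\quasi(\mathcal P)$ is the sum of the $\alpha_{ij}$ along a walk $\mathcal P$ in the quotient graph. We have $\alpha_{ji}=-\alpha_{ij}$, and a closed walk with a repeated vertex splits into two shorter ones. So III holds for simple cycles if and only if it holds for all closed walks.
\end{enumerate}

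\section{The simple direction}\label{sim}

\begin{thm}\label{suff}
If $\mathrm{I}$, $\mathrm{II}$ and $\mathrm{III}$ hold, there is a constant matrix $H$ such that, for every $V\in\CC^N$,
\[
D(z,V,\lambda)=\prod_{j=1}^N\bigl(\lambda-\phi(z)-\mu_j(V)\bigr),
\]
where $\mu_1(V),\ldots,\mu_N(V)$ are the eigenvalues of $\diag(V)+H$.
\end{thm}

\begin{proof}
Let $\tau_j=\quasi(\mathcal P)$ for a walk $\mathcal P$ from $u_1$ to $u_j$. By III this is independent of the walk, so $\alpha_{ij}=\tau_j-\tau_i$ on every edge. Put $T=\diag(z^{\tau_1},\ldots,z^{\tau_N})$. The off-diagonal entries $z^{\tau_i-\tau_j}l_{ij}$ of $TAT^{-1}$ are constants, and by I its diagonal entries equal $\phi$. Thus $TL(z,V)T^{-1}=\phi(z)I+\diag(V)+H$ with $H$ constant.
\end{proof}

\section{Preliminary lemmas}\label{pre}

\begin{lem}\label{frob}
Let $M=(m_{ij})$ be an $n\times n$ matrix over a field $K$. Suppose that the graph on $\{1,\ldots,n\}$ that joins $i\neq j$ when $m_{ij}m_{ji}\neq0$ is connected. Then $\det(\lambda I-\diag(v_1,\ldots,v_n)-M)$ is irreducible in $K(v_1,\ldots,v_n)[\lambda]$.
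\end{lem}

\begin{proof}
Put $y_i=\lambda-v_i-m_{ii}$. The determinant is a polynomial $f(y_1,\ldots,y_n)$ of degree one in each $y_i$. Let $c_S$ be the coefficient of $\prod_{i\notin S}y_i$ in $f$. Then
\[
c_\varnothing=1,\qquad c_{\{i\}}=0,\qquad c_{\{i,j\}}=-m_{ij}m_{ji}.
\]
Suppose that $f=gh$ with $g,h$ nonconstant. Then each $y_i$ occurs in exactly one factor, so every $c_S$ is a coefficient of $g$ times a coefficient of $h$. If $y_i$ occurs in $g$ and $y_j$ in $h$, it follows that $c_\varnothing c_{\{i,j\}}=c_{\{i\}}c_{\{j\}}$, that is, $m_{ij}m_{ji}=0$. This contradicts connectivity. So $f$ is irreducible in $K[y_1,\ldots,y_n,\lambda]=K[v_1,\ldots,v_n,\lambda]$, and Gauss's lemma applies.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{sep}
Let $k$ be a field and $N\geq2$. Let $P,P_0\in k[\lambda]$ be monic of degree $N$, and let $Q,Q_0\in k[\lambda]$ be monic and irreducible of degree $N-1$, with $\gcd(P,Q)=\gcd(P_0,Q_0)=1$. If
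\[
\Theta(\lambda,t)=P(\lambda)Q_0(t)-Q(\lambda)P_0(t)
\]
is reducible in $k[\lambda,t]$, then there is $\beta\in k$ such that
\[
P(\lambda+\beta)=P_0(\lambda),\qquad Q(\lambda+\beta)=Q_0(\lambda).
\]
\end{lem}

\begin{proof}
Write $\lc_\lambda$ and $\lc_t$ for the leading coefficients in $\lambda$ and in $t$. The polynomial $\Theta$ has degree $N$ in each variable, and
\[
\lc_\lambda\Theta=Q_0(t),\qquad \lc_t\Theta=-Q(\lambda).
\]
A factor of $\Theta$ that lies in $k[t]$ divides $Q_0(t)$, hence also $P_0(t)$, and so is constant. The same goes for a factor in $k[\lambda]$. Therefore, if $\Theta=FG$ with $F,G$ nonconstant, both factors have degree between $1$ and $N-1$ in each variable.

Since $Q_0$ is irreducible, we may exchange and rescale the factors so that $\lc_\lambda F=1$ and $\lc_\lambda G=Q_0(t)$. Let $m=\deg_\lambda G\geq1$. Then $G$ contains the monomial $\lambda^mt^{N-1}$ with coefficient $1$. Hence $\deg_tG=N-1$, and $\lc_tG$ is a monic polynomial in $\lambda$ of degree $m$. It divides the irreducible polynomial $Q$, so it equals $Q$, and $m=N-1$. Consequently $F$ has degree one in each variable, with $\lc_\lambda F=1$ and $\lc_tF=-1$. In other words,
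\[
F=\lambda-t-\beta\qquad\text{for some }\beta\in k.
\]
Now $\Theta(t+\beta,t)=0$ gives $P(t+\beta)/Q(t+\beta)=P_0(t)/Q_0(t)$. Both fractions are in lowest terms with monic denominators, so their numerators and denominators agree.
\end{proof}

\begin{lem}\label{noether}
If $D$ is irreducible in $\Omega[z^\pm][\lambda]$, then $D(z,V,\lambda)$ is irreducible in $\CC[z^\pm][\lambda]$ for generic $V\in\CC^N$.
\end{lem}

\begin{proof}
Choose $\nu\in\ZZ^d$ so that $z^\nu D$ is a polynomial in $(z,\lambda)$, and let $n$ be its total degree in these variables. For $1\leq r<N$, consider the equation
\begin{equation}\label{system}
z^\nu D=gh,\qquad \deg_\lambda g\leq r,\quad \deg_\lambda h\leq N-r,
\end{equation}
for polynomials $g,h$ in $(z,\lambda)$ of total degree at most $n$. This is a finite system of polynomial equations over $\CC[V]$ in the coefficients of $g$ and $h$, and by hypothesis it has no solution in $\Omega$. By the Nullstellensatz the equations generate the unit ideal over $\CC(V)$. Clearing denominators, we find a nonzero $p_r\in\CC[V]$ in the ideal that they generate over $\CC[V]$.

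If $D(z,V,\lambda)$ is reducible at a point $V\in\CC^N$, then multiplying its two factors by suitable monomials in $z$ gives a complex solution of \eqref{system} for some $r$. So $p_1\cdots p_{N-1}$ vanishes at that point.
\end{proof}

\section{Reduction theorem}\label{red}

\begin{thm}\label{reduction}
If $D$ is reducible in $\Omega[z^\pm][\lambda]$, then $D(z,V,\lambda+\phi(z))$ does not depend on $z$.
\end{thm}

\begin{proof}
Label the vertices so that $u_N$ is a leaf of a spanning tree of the quotient graph. Deleting $u_N$ then leaves a connected graph. Fix $z^0\in(\CC^*)^d$ at which none of the nonzero $l_{ij}$ vanishes. Put $V'=(v_1,\ldots,v_{N-1})$ and $k=\CC(z,V')$, and write
\[
D(z,V,\lambda)=P(\lambda)-v_NQ(\lambda),\qquad
D(z^0,V,\lambda)=P_0(\lambda)-v_NQ_0(\lambda)
\]
with $P,Q\in k[\lambda]$ and $P_0,Q_0\in\CC(V')[\lambda]$. Here $P,P_0$ are monic of degree $N$, and $Q,Q_0$ are the characteristic polynomials of the upper left $(N-1)\times(N-1)$ blocks of $L(z,V)$ and $L(z^0,V)$. By Lemma~\ref{frob} with $K=\CC(z)$, the polynomials $Q$ and $Q_0$ are irreducible over $k$. By the same lemma, $P-v_NQ$ and $P_0-v_NQ_0$ are irreducible over $k(v_N)$, which forces $\gcd(P,Q)=\gcd(P_0,Q_0)=1$.

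Let $t\in\Omega$ be a root of $D(z^0,V,\lambda)$, and put $\Omega_0=\CC(V,t)$. The root is simple, because this polynomial is irreducible over $\CC(V)$. So exactly one of the monic irreducible factors of $D$ in $\Omega[z^\pm][\lambda]$, say $F$, vanishes at $(z^0,t)$. An automorphism of $\Omega$ over $\Omega_0$ permutes these factors and fixes the point $(z^0,t)$, so it fixes $F$. Hence $F$ has coefficients in $\Omega_0$. Since $F\neq D$ by hypothesis, $D$ is reducible in $\Omega_0(z)[\lambda]$.

We now use $t$ as a parameter in place of $v_N$. Since $P_0(t)=v_NQ_0(t)$ and $P_0,Q_0$ are coprime, we have $Q_0(t)\neq0$ and
\[
v_N=P_0(t)/Q_0(t).
\]
Thus $\Omega_0=\CC(V',t)$. This field has transcendence degree $N$ over $\CC$, so $v_1,\ldots,v_{N-1},t$ are algebraically independent. Therefore $\Omega_0(z)=k(t)$, with $t$ an indeterminate over $k$. We have shown that
\[
Q_0(t)\,D(z,V,\lambda)=P(\lambda)Q_0(t)-Q(\lambda)P_0(t)
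\]
is reducible in $k(t)[\lambda]$. By Gauss's lemma it is reducible in $k[\lambda,t]$, and Lemma~\ref{sep} gives $\beta\in k$ with
\[
D(z,V,\lambda+\beta)=D(z^0,V,\lambda).
\]
Comparing the coefficients of $\lambda^{N-1}$, we get $\beta=\phi(z)-\phi(z^0)$. Replacing $\lambda$ by $\lambda+\phi(z^0)$ proves the theorem.
\end{proof}

\section{Isospectral case}\label{iso}

\begin{thm}\label{minors}
If $D(z,V,\lambda+\phi(z))$ does not depend on $z$, then $\mathrm{I}$, $\mathrm{II}$ and $\mathrm{III}$ hold.
\end{thm}

\begin{proof}
Put $B=A-\phi I$, and let $B_S$ be its principal submatrix indexed by $S$. Setting $\lambda=0$, we see that
\[
\det(\diag(V)+B)=\sum_{S\subset\{1,\ldots,N\}}\det B_S\prod_{i\notin S}v_i
\]
does not depend on $z$. So every principal minor of $B$ is constant.

For $|S|=1$, this says that $l_{ii}-\phi$ is constant. Neither $l_{ii}$ nor $\phi$ has a constant term, so $l_{ii}=\phi$. This is I, and it shows that $B$ has zero diagonal.

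For $|S|=2$, it says that $l_{ij}l_{ji}$ is constant. If $u_i$ and $u_j$ are adjacent, the constant is nonzero, so $l_{ij}$ is a unit of $\CC[z^\pm]$, that is, a monomial. This is II.

Suppose that III fails. Let $\mathcal P$ be a shortest closed walk with $a=\quasi(\mathcal P)\neq0$, and let $m$ be its length, so that $m\geq3$. Cutting $\mathcal P$ at a repeated vertex or along a chord would give two shorter closed walks whose values of $\quasi$ add up to $a$. Hence $\mathcal P$ is a simple cycle without chords. Let $S$ index its vertices. A permutation contributes to $\det B_S$ only if it sends every vertex to a neighbor on $\mathcal P$. Such a permutation is either a product of disjoint transpositions, which contributes a constant, or one of the two rotations of $\mathcal P$ by one step. Therefore
\[
\det B_S=\text{constant}+(-1)^{m-1}\bigl(cz^a+c'z^{-a}\bigr),
\]
where $c,c'\neq0$ are the products of the edge weights along $\mathcal P$ in the two directions. This minor is not constant, a contradiction.
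\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
If the three conditions hold, then $D(z,V,\lambda)$ is reducible for every $V\in\CC^N$ by Theorem~\ref{suff}, since $N\geq2$. If one of them fails, then $D$ is irreducible in $\Omega[z^\pm][\lambda]$ by Theorems~\ref{reduction} and~\ref{minors}. By Lemma~\ref{noether}, it is then irreducible for generic $V\in\CC^N$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{Bloch}]
If a condition fails, then for generic $V$ the variety $\mathcal B_V$ is the zero set of an irreducible polynomial, and so is irreducible. If all three hold, Theorem~\ref{suff} exhibits $\mathcal B_V$ as the union of the graphs $\lambda=\phi(z)+\mu_j(V)$. By Lemma~\ref{frob}, the characteristic polynomial of $\diag(V)+H$ is irreducible over $\CC(V)$, so its discriminant is a nonzero polynomial in $V$. Hence for generic $V$ these $N\geq2$ graphs are pairwise disjoint, and $\mathcal B_V$ is reducible.
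\end{proof}

The equality $E((u,v))=E((v,u))$ was never used; we needed only that both weights are nonzero. Theorem~\ref{main} and Corollary~\ref{Bloch} therefore hold for nonsymmetric weights as well, and in particular for magnetic operators, where $E((v,u))=\overline{E((u,v))}$.

\section*{AI Acknowledgment}
This paper was written by Claude, an AI model. The acknowledgment in \cite{Li26} reports that ChatGPT gave algebraic proofs of the monodromy and splitting theorems of that paper. Those proofs are not printed there, and we have not seen them.

\end{document}
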